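\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Sharp mid--concavity]{The sharp range of mid--concavity for ground states of stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it The ground state of a symmetric stable process of index $\al\in(0,2)$ in a rectangle $\prod(-a_i,a_i)$ is shown to be concave in the variable $x_i$ for $|x_i|<\theta_*a_i$, where $\theta_*=0.673\ldots$. For every $\al$, no larger constant works in all dimensions. Concavity along whole coordinate segments, which holds on the line, can fail already in $\R^3$. For every $\al$ there are also rectangles whose ground state has a nonconvex superlevel set.}
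\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brascamp and Lieb \cite{BL}, the first Dirichlet eigenfunction of the Laplacian in a bounded convex domain is log--concave. Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BKM} asked whether this remains true for symmetric stable processes. They proved that in a rectangle the ground state is concave on the middle half of every maximal segment parallel to an axis, and they conjectured that on an interval it is concave throughout. Kulczycki \cite{K2} later obtained concavity on the middle half for survival probabilities of a large class of L\'evy processes.

The one dimensional conjecture is now a theorem. It was proved for $\al=1$ in \cite{BK}, for integer $2/\al$ in \cite{KS} and \cite{BD}, for $\al>1$ in \cite{AJ}, and for all $\al$ by De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP}. These last authors show that the ground state is superharmonic in every domain, log--concave in balls, and not log--concave in thin ellipsoids. When $d\ge2$, superharmonicity does not give the sign of an individual second derivative, and to our knowledge the middle half has remained the best range for rectangles. In this paper we find the optimal one.

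Let us fix the notation. We write $X_t$ for the symmetric stable process of index $0<\al\le 2$ in $\R^d$, so that $E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\al}$. Its exit time from $D$ is $\tau_D$, and $T^D_tf(x)=E_x(f(X_t);\tau_D>t)$ is the killed semigroup. For $\al<2$ the generator is $-A$, where
\[
Au(x)=(-\Delta)^{\al/2}u(x)=\mathrm{p.v.}\!\int(u(x)-u(x+h))\,\nu(h)\,dh
\]
and $\nu(h)=c_{d,\al}|h|^{-d-\al}$. For a bounded domain $D$, let $\lambda(D)$ be the first eigenvalue and $\varphi_D$ the ground state. The latter is positive in $D$, zero outside, and has $L^2$ norm one. A \emph{rectangle} is a set $Q=\prod_{i=1}^d(-a_i,a_i)$ with $0<a_i<\infty$, or a translate of such a set.

\begin{definition}
Let $0<\theta\le1$. A function on $\prod(-a_i,a_i)$ is \emph{$\theta$--mid--concave} if, for each $i$ and all values of the other variables, it is concave in $x_i$ on $(-\theta a_i,\theta a_i)$.
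\end{definition}

Theorem 1.1 of \cite{BKM} says that $\varphi_Q$ is $\frac12$--mid--concave and nonincreasing in each $|x_i|$. To describe the best constant, put $I=(-1,1)$ and
\[
p_t(x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad \phi(x)=\cos\Big(\frac{\pi x}2\Big)1_I(x),\qquad H(t,x)=(p_t*\phi)(x).
\]
Let $\theta_*$ be the largest $\theta\le 1$ such that $H(t,\cdot)$ is concave on $(-\theta,\theta)$ for all $t>0$. We will see that
\[
0.673\le\theta_*<0.674 .
\]

\begin{theorem}\label{thm1}
Fix $0<\al<2$.

{\rm(i)} For every $d\ge1$ and every rectangle $Q\subset\R^d$, the ground state $\varphi_Q$ is $\theta_*$--mid--concave.

{\rm(ii)} For every $\theta\in(\theta_*,1]$ there are a dimension $d$ and a rectangle $Q\subset\R^d$ such that $\varphi_Q$ is not $\theta$--mid--concave.
\end{theorem}

As in \cite{BKM}, the positive part comes from a statement on finite dimensional distributions.

\begin{theorem}\label{thm2}
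Fix $0<\al\le2$. For every $d$, every rectangle $Q\subset\R^d$ and all $0<t_1<\dots<t_n$, the function
\[
F(x)=P_x\{X_{t_1}\in Q,\dots,X_{t_n}\in Q\}
\]
is $\theta_*$--mid--concave. The statement is false for any larger constant.
\end{theorem}

The examples for Theorem \ref{thm1}(ii) have large dimension when $\theta$ is near $\theta_*$. Full concavity and log--concavity fail in small dimensions.

\begin{theorem}\label{thm3}
{\rm(i)} There is $\al_0<2$ such that, for each $\al\in(\al_0,2)$ and $d\ge3$, some rectangle in $\R^d$ has a ground state which is not $1$--mid--concave.

{\rm(ii)} Let $d\ge5$ if $1<\al<2$, $d\ge6$ if $0<\al<1$, and $d\ge7$ if $\al=1$. Then there are a rectangle $Q\subset\R^d$ and $c>0$ such that $\{\varphi_Q>c\}$ is not convex. In particular, $\varphi_Q$ is not log--concave.
\end{theorem}

\begin{remark}
The constant $\theta_*$ is optimal for each $\al<2$ separately, although for $\al=2$ the ground state is a product of cosines. Theorem \ref{thm3}(ii) gives a negative answer to Question 1.1 of \cite{BKM} even for rectangles. By contrast, the expected exit time has convex superlevel sets in every bounded convex domain \cite{LSZ}.
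\end{remark}

We do not determine the best constant in a fixed dimension $d\ge2$. In particular we leave the following open.

\begin{question}
Is the ground state of every planar rectangle $1$--mid--concave?
\end{question}

In \S2 we treat Gaussian multiple integrals and compute $\theta_*$. In \S3 we pass to stable processes, and we also disprove Conjecture 3.1 of \cite{BKM}. In \S4 we find the shape of the ground state near an edge of a thin rectangle, which gives Theorems \ref{thm1}(ii) and \ref{thm3}(ii). Theorem \ref{thm3}(i) is proved in \S5.

\section{Sharp mid--concavity for Brownian motion}

\begin{proposition}\label{prop1}
For $t_1,\dots,t_n>0$ and $x_0=x\in\R$, let
\[
\Phi_n(x)=\Phi_n(x;t_1,\dots,t_n)=\int_{I^n}\prod_{i=1}^np_{t_i}(x_{i-1}-x_i)\,dx_1\dots dx_n .
\]
Every such function is concave on $(-\theta_*,\theta_*)$, and $\theta_*$ is the largest number with this property.
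\end{proposition}

The proof in \cite{BKM} uses reflections. We instead compare $\Phi_n$ with $\phi$, using the classical method of total positivity \cite{Ka}. Set
\[
K_t(x,y)=p_t(x-y)+p_t(x+y)=2p_t(0)e^{-(x^2+y^2)/2t}\cosh(xy/t).
\]
Since $y\tanh(xy/t)$ increases with $y\ge0$ when $x>0$,
\begin{equation}\label{tp}
K_t(x,y')/K_t(x,y)\ \text{ increases with } x\ge0\ \text{ if }\ y'>y\ge0 .
\end{equation}
With $\Phi_0=1$ and $f=\Phi_{n-1}(\cdot\,;t_2,\dots,t_n)$, which is even, we have
\begin{equation}\label{rec}
\Phi_n(x)=\int_0^1K_{t_1}(x,y)f(y)\,dy,\qquad H(t,x)=\int_0^1K_t(x,y)\phi(y)\,dy .
\end{equation}
Put $\om=\pi/2$. From $\phi''=\om(\delta_1+\delta_{-1})-\om^2\phi$ we get
\begin{equation}\label{Hxx}
2H_t=H_{xx}=\om K_t(x,1)-\om^2H .
\end{equation}
Differentiating in $t$ gives
\begin{equation}\label{Hode}
\partial_t\big(e^{\om^2t/2}H_{xx}\big)=\om e^{\om^2t/2}\,\partial_tK_t(x,1).
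\end{equation}

\begin{lemma}\label{ratio}
For every $n\ge0$, the ratio $\Phi_n/\phi$ is nondecreasing on $[0,1)$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Suppose that $f/\phi$ is nondecreasing, and write $H=H(t_1,\cdot)$. By \eqref{rec}, $\Phi_n(x)/H(x)$ is the mean of $f/\phi$ for the probability measure $K_{t_1}(x,y)\phi(y)\,dy/H(x)$ on $(0,1)$. By \eqref{tp} these measures increase stochastically with $x$, so $\Phi_n/H$ is nondecreasing. The function $H'\phi-H\phi'$ vanishes at $0$, and by \eqref{Hxx} its derivative on $[0,1)$ is $\om K_{t_1}(x,1)\phi>0$. So $H/\phi$ is increasing too.
\end{proof}

\begin{lemma}\label{sign}
Let $x\ge0$, $t>0$ and $k(y)=-\partial_x^2K_t(x,y)$. Then the set $\{y\ge0:k(y)>0\}$ is an interval.
\end{lemma}

\begin{proof}
We have
\[
k(y)=t^{-2}K_t(x,y)\big[t-x^2-y^2+2xy\tanh(xy/t)\big].
\]
The bracket is a concave function of $y^2$, because
\[
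u\tanh u=\sum_{j\ge0}\frac{2u^2}{u^2+(j+\frac12)^2\pi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Fix $0\le x<\theta_*$. We show by induction on $n$ that $\Phi_n''(x)\le0$ for all choices of the times. The case $n=0$ is trivial. With $k$ as in Lemma \ref{sign} for $t=t_1$,
\[
-\Phi_n''(x)=\int_0^1kf,\qquad \int_0^1k\phi=-H_{xx}(t_1,x)\ge0 .
\]

Suppose first that $k\le0$ on $[1,\infty)$. Then
\[
-\Phi_n''(x)\ge\int_0^\infty kf=-(p_{t_1}*f)''(x).
\]
Here $p_{t_1}*f=\Phi_{n-1}(\cdot\,;t_1+t_2,t_3,\dots,t_n)$, which is $1$ if $n=1$. The induction hypothesis applies.

Suppose next that $k$ is positive somewhere in $[1,\infty)$. By Lemma \ref{sign} there is $y_0\in[0,1]$ with $k\le0$ on $(0,y_0)$ and $k>0$ on $(y_0,1)$. Since $k$ is analytic and $\int_0^1k\phi\ge0$, we must have $y_0<1$. Let $c=f(y_0)/\phi(y_0)$. Lemma \ref{ratio} gives $k\cdot(f-c\phi)\ge0$ on $(0,1)$, and hence
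\[
\int_0^1kf\ge c\int_0^1k\phi\ge0 .
\]

For optimality we use the limit from \cite[Proposition 3.1]{BKM}. Take $t_1=t$ and $t_2=\dots=t_n=s/(n-1)$. As $n\to\infty$ and then $s\to\infty$, the function $e^{\om^2s/2}\Phi_n$ tends to a positive multiple of $H(t,\cdot)$. So an interval of concavity common to all the $\Phi_n$ is one for every $H(t,\cdot)$.
\end{proof}

\begin{lemma}\label{value}
$0.673\le\theta_*<0.674$.
\end{lemma}

\begin{proof}
By \eqref{tp} and \eqref{rec}, $H(t,x)/K_t(x,1)$ decreases with $x\ge0$. In view of \eqref{Hxx}, a point $x\in(0,1)$ satisfies $x\le\theta_*$ exactly when $H_{xx}(t,x)\le0$ for all $t$. By \eqref{Hode} this means
\begin{equation}\label{crit}
\sup_{t>0}\int_0^te^{\om^2r/2}\,\partial_rK_r(x,1)\,dr\le\om\cos\om x .
\end{equation}
Let $0.67\le x\le0.68$, $a=1-x$ and $w=\om a$. Then
\[
\frac{2r^2\partial_rK_r(x,1)}{p_r(a)}=a^2-r+\big((1+x)^2-r\big)e^{-2x/r}\le0.11-r+3e^{-4/(3r)} .
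\]
The right side is convex on $[\frac18,\frac23]$ and negative at both ends. It is negative for $r\ge\frac23$ because $3e^{-4/(3r)}\le9r/(4e)$. So only $t\le\frac18$ matters in \eqref{crit}.

For these $t$, the term $p_r(1+x)$ of $K_r(x,1)$ contributes between $0$ and $e^{\om^2/16}p_{1/8}(1.67)<10^{-4}$. The contribution of $p_r(a)$ is largest at $t=a^2<\frac18$, where it equals
\[
a^{-1}\int_0^1e^{w^2u/2}\,\partial_up_u(1)\,du .
\]
Let $M_j=\int_0^1u^j\partial_up_u(1)\,du$ and $N=\int_1^\infty p_1=0.158655\ldots$. Integration by parts gives
\begin{gather*}
M_0=p_1(1)=0.241970\ldots,\qquad M_1=2N-M_0=0.075339\ldots,\\
M_2=M_0-\tfrac43N=0.030430\ldots.
\end{gather*}
Now use $0\le e^v-1-v\le v^2e^v/2$ for $v\ge0$. After multiplication by $a$, condition \eqref{crit} becomes
\[
w\sin w-M_0-M_1w^2/2\ge\delta(x),\qquad\text{where }0\le\delta(x)\le4\cdot10^{-4}.
\]
The left side exceeds $4.7\cdot10^{-4}$ at $x=0.673$, and it is less than $-9\cdot10^{-4}$ at $x=0.674$.
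\end{proof}

\section{Sharp mid--concavity for stable processes}

The passage to stable processes is that of \cite[\S3]{BKM}. Write $X_t=B_{2\sigma_t}$, where $B$ is Brownian motion and $\sigma$ is an independent $\al/2$--stable subordinator ($\sigma_t=t$ if $\al=2$). Given $\sigma$, the probability in Theorem \ref{thm2} is a product over the coordinates of functions of the form $\Phi_n(x_i/a_i)$. It is $\theta_*$--mid--concave by Proposition \ref{prop1}, and so is its average $F$. For $\al<2$ it is shown in \cite[\S3]{BKM} that, for some $c>0$ and all $x\in Q$,
\begin{equation}\label{limit}
c\,\varphi_Q(x)=\lim_{t\to\infty}\lim_{n\to\infty}e^{\lambda(Q)t}P_x\{X_{it/n}\in Q,\ 1\le i\le n\}.
\end{equation}
This proves Theorem \ref{thm1}(i). The optimality in Theorem \ref{thm2} follows from Proposition \ref{prop1} if $\al=2$. If $\al<2$ it follows from \eqref{limit} and Theorem \ref{thm1}(ii), which is proved in the next section.

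We record a consequence for later use. The maximum of $\varphi_Q$ is at the center of $Q$. Applying mid--concavity in one variable at a time, we get
\begin{equation}\label{sup}
\varphi_Q\ge2^{-d}\|\varphi_Q\|_\infty\ \text{ on }\tfrac14Q,\qquad\text{so}\quad 1\le|Q|^{1/2}\|\varphi_Q\|_\infty\le4^d .
\end{equation}

Conjecture 3.1 of \cite{BKM} states that, for $Q=I$ and equally spaced times, $F$ is concave on all of $I$. It fails for two times.

\begin{proposition}
Let $d=1$ and $0<\al\le2$. For all small $t$, the function $F(x)=P_x\{X_t\in I,X_{2t}\in I\}$ is not concave on $I$.
\end{proposition}

\begin{proof}
Let $g$ be the density of $X_1$. By scaling, $F(-1+t^{1/\al}x)$ converges as $t\to0$ to
\[
f(x)=\int_0^\infty g(x-y)\int_{-\infty}^yg(y')\,dy'\,dy .
\]
Integrating by parts, $f'(x)=\frac12g(x)+\int_0^\infty g(x-y)g(y)\,dy$. Hence $f''(0)=-\int_0^\infty g'g=g(0)^2/2>0$, and $f$ is not concave on $(0,\infty)$.
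\end{proof}

\section{Thin rectangles and the optimality of $\theta_*$}

Let $0<\al<2$. The idea is as follows. In a rectangle with enough thin directions, the surviving process moves in the other directions almost like Brownian motion. Near an edge of high codimension, however, its best chance of survival is one long jump. Along the edge, the ground state is then a mixture of the functions $H(t,\cdot)$. A similar effect was found by Terracini, Tortone and Vita \cite{TTV} for narrow cones as $\al\to2$. Long jumps are also behind the ellipsoid example in \cite{DFGP}.

Fix an integer $m\ge1$ such that
\[
\beta=m+\al\in(2,4),
\]
and put $J=I^m$, $\mu=\lambda(J)$ and $\chi=\varphi_J$. Given an integer $k\ge0$ and $b>0$, let
\[
\Omega=I\times(0,2b)^k,\qquad Q_L=(L\Omega)\times J,\qquad\Gamma=(0,\infty)^k .
\]
Thus $d=n+m$ with $n=k+1$, and $d+\al=n+\beta$. Points of $\R^d$ are written $(\xi,z)$, with $\xi=(x,y)\in\R\times\R^k$. Let $\lambda_L=\lambda(Q_L)$ and $u_L=L^{n/2}\varphi_{Q_L}$. In this section $c$ and $C$ are positive constants independent of $L$.

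\begin{proposition}\label{edge}
Let $k>\beta$. There is a smooth function $V$ on $\Gamma\times J$, with $0<V\le C(1+|y|)^2\chi(z)$, such that for all $x\in I$ and $(y,z)\in\Gamma\times J$,
\[
\lim_{L\to\infty}L^\beta u_L(Lx,y,z)=G(x)V(y,z),
\]
where
\begin{equation}\label{G}
G(x)=c\int_0^\infty t^{-1-\beta/2}H(t/b^2,1)^k\,H(t,x)\,dt .
\end{equation}
\end{proposition}

The integral converges because $H(t,1)\asymp\min(t^{1/2},t^{-1/2})$.

We use the following standard facts, in which $U$ is a rectangle; see \cite{RS} for the regularity theory. Locally bounded distributional solutions of $Au=\lambda u+c$ in an open set are smooth there. The ground state $\varphi_U$ is continuous on $\R^d$. If $\lambda<\lambda(U)$, then $\int_0^\infty e^{\lambda t}P_{\cdot}\{\tau_U>t\}\,dt$ is continuous on $\R^d$, vanishes off $U$, and solves $(A-\lambda)u=1$ in $U$. The eigenvalue $\lambda(U)$ decreases strictly when $U$ is enlarged. Finally, intrinsic ultracontractivity \cite{K1} gives $P_z\{\tau_J>1\}\le C\chi(z)$.

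\begin{lemma}\label{comp}
Let $U$ be a rectangle and $\lambda<\lambda(U)$. Let $w$ be continuous on $\overline U$, $C^2$ in $U$, and integrable against $\min(1,\nu)$. If $(A-\lambda)w\le0$ in $U$ and $w\le0$ off $U$, then $w\le0$.
\end{lemma}

\begin{proof}
Take a slight dilate $U'\supset\overline U$ of $U$ with $\lambda(U')>\lambda$. Suppose that $s=\max_{\overline U}w/\varphi_{U'}$ is positive. Then $w-s\varphi_{U'}$ has global maximum $0$, attained at a point of $U$. At that point $Aw\ge\lambda(U')w>\lambda w$, a contradiction.
\end{proof}

For $z\in J$ and $h\in\R^n$, define $j(h,z)=\int_J\nu(h,z-z')\chi(z')\,dz'$. This kernel is radial in $h$, and uniformly in $z$ it satisfies
\begin{equation}\label{j}
j\le C\min(|h|^{-n-\al},|h|^{-n-\beta}),\qquad j\ge c\ \text{ for }|h|\le1 .
\end{equation}
In particular it has a finite second moment. Let $\psi(\xi)$ be continuous, and $O(|\xi|^r)$ at infinity for some $r<\beta$. Split $\psi(\xi)\chi(z)-\psi(\xi')\chi(z')$ into $\psi(\xi)(\chi(z)-\chi(z'))$ and $(\psi(\xi)-\psi(\xi'))\chi(z')$. If $\psi$ is $C^2$ near $\xi$ and $z\in J$, we obtain
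\begin{equation}\label{product}
(A-\mu)(\psi\chi)(\xi,z)=\cL_z\psi(\xi):=\mathrm{p.v.}\!\int(\psi(\xi)-\psi(\xi+h))\,j(h,z)\,dh .
\end{equation}

Let $\Psi(x,y)=b^{-k/2}\phi(x)\prod_i\phi(y_i/b-1)$ be the ground state of $-\Delta$ in $\Omega$, and let $\Lambda$ be its eigenvalue. The next lemma is a dimension reduction of a known type. For planar rectangles with $\al>1$ the corresponding limit is due to Chen \cite{C}; see also \cite{DK} and \cite{AFM}.

\begin{lemma}\label{thin}
For $L\ge1$ we have $\mu<\lambda_L\le\mu+CL^{-2}$ and $u_L\le C\chi$. As $L\to\infty$, the functions $f_L(\xi,z)=u_L(L\xi,z)$ converge to $\Psi\chi$ in $L^2$.
\end{lemma}

\begin{proof}
Let $(\zeta,\zeta')$ be the Fourier variables dual to $(\xi,z)$. Among unit vectors of $L^2(\Omega\times J)$, the function $f_L$ minimizes
\begin{equation}\label{form}
L^2\int(|\zeta'|^\al-\mu)|\hat f|^2+\int W_L|\hat f|^2,
\end{equation}
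where $W_L=L^2[(L^{-2}|\zeta|^2+|\zeta'|^2)^{\al/2}-|\zeta'|^\al]$. The minimum is $L^2(\lambda_L-\mu)$. By the spectral gap of $J$, the first term is at least $cL^2\|f-g\chi\|_2^2$, where $g(\xi)=\int f\chi\,dz$. Hence $\lambda_L>\mu$. The same argument gives $\lambda(U\times J)>\mu$ for every rectangle $U\subset\R^n$.

By concavity, $W_L$ increases to $\frac\al2|\zeta|^2|\zeta'|^{\al-2}$ as $L\to\infty$. The number $\gamma=\frac\al2\int|\zeta'|^{\al-2}|\hat\chi|^2$ is finite because $\beta>2$. Testing with $\Psi\chi$ shows that the minimum of \eqref{form} is at most $\gamma\Lambda$. This gives the upper bound for $\lambda_L$, and also $\|f_L-g_L\chi\|_2\to0$ for $g_L=\int f_L\chi\,dz$.

For fixed $M$, it follows that
\[
\limsup_{L\to\infty}\int w_M|\hat g_L|^2\le\gamma\Lambda,\qquad w_M(\zeta)=\int\min(W_M,M)|\hat\chi|^2\,d\zeta' .
\]
The function $w_M$ increases with $|\zeta|$, and $w_M\uparrow\gamma|\zeta|^2$ as $M\to\infty$. So $\limsup_L\int_{|\zeta|>R}|\hat g_L|^2\le\Lambda R^{-2}$. Since $\Omega$ is bounded, $(g_L)$ is precompact in $L^2$ along any sequence $L\to\infty$. A limit $g$ is a nonnegative unit vector which vanishes off $\Omega$ and has $\int|\zeta|^2|\hat g|^2\le\Lambda$. Therefore $g=\Psi$.

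Finally, $u_L\le C$ by \eqref{sup}, so
\[
u_L=e^{\lambda_L}T_1^{Q_L}u_L\le CP_z\{\tau_J>1\}\le C\chi.\qedhere
\]
\end{proof}

From now on let $k>\beta$, and fix exponents $2<q<\beta<p<k$. We build barriers on a shifted and slightly wider cone, a device familiar from random walks in cones \cite{DW}. Choose $\delta\in(0,1)$ with $p(1+k\delta)^2<k$. For a large constant $N$ and $r\in\{2,q,p\}$, put
\[
\ell_i=N+y_i+\delta\sum_{l=1}^k y_l,\qquad\psi_r=\prod_{i=1}^k(\ell_i)_+^{r/k},\qquad\rho=N+|y| .
\]
We regard $\psi_r$ as a function of $\xi$. Then $\psi_r\le C\rho^r$ everywhere. For $y\in\Gamma$ we have $\ell_i\asymp\rho$ and $\psi_r\asymp\rho^r$. These constants do not depend on $N$.

\begin{lemma}\label{barrier}
If $N$ is large enough, then for $y\in\Gamma$ and $z\in J$ we have $\cL_z\psi_2\ge c$ and $\cL_z\psi_q\ge c$. If also $\rho\le cL$, then
\[
\cL_z\min(\psi_p,L^p)\ge c\rho^{p-2}-CL^{p-\beta}.
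\]
\end{lemma}

\begin{proof}
Let $a=r/k$. The matrix with rows $\nabla\ell_i$ has norm $1+k\delta$, and $|\nabla\ell_i|\ge1$. Hence
\[
\frac{\Delta\psi_r}{\psi_r}=a^2\Big|\sum\frac{\nabla\ell_i}{\ell_i}\Big|^2-a\sum\frac{|\nabla\ell_i|^2}{\ell_i^2}\le a\big(a(1+k\delta)^2-1\big)\sum\ell_i^{-2},
\]
and so $-\Delta\psi_r\ge c\rho^{r-2}$. On a ball of radius $c_0\rho$ about $\xi$, the fourth derivatives of $\psi_r$ are $O(\rho^{r-4})$. Assume $c_0N\ge1$. By Taylor's formula, the symmetry of $j$, and \eqref{j}, the region $|h|\le c_0\rho$ contributes at least $c\rho^{r-2}-C\rho^{r-\beta}$ to $\cL_z\psi_r$.

For $r<\beta$, the remaining region contributes at least
\[
-C\int_{|h|>c_0\rho}|h|^{r-n-\beta}\,dh=-C\rho^{r-\beta}.
\]
For $\min(\psi_p,L^p)$ with $\rho\le cL$, the truncation does not affect the ball. The remaining region then contributes at least
\[
-C\int\min(|h|,L)^p|h|^{-n-\beta}\,dh=-CL^{p-\beta}.
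\]
Since $\beta>2$ and $\rho\ge N$, the terms $C\rho^{r-\beta}$ are absorbed for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}]
\emph{Step 1.} We first show that, for large $L$,
\begin{equation}\label{apriori}
L^\beta u_L\le C(\rho^2+L^{\beta-p}\rho^p)\chi .
\end{equation}
Let $U=(-L,L)\times(0,\eta L)^k\times J$ with $\eta<2b$ small, so that $\lambda(U)>\lambda_L$. Let
\[
Z=\big(L^{\beta-p}\min(\psi_p,L^p)+M\psi_2\big)\chi .
\]
By \eqref{product} and Lemmas \ref{thin} and \ref{barrier}, in $U$ we have
\[
(A-\lambda_L)Z\ge(c-C\rho^2L^{-2})(L^{\beta-p}\rho^{p-2}+M)-C .
\]
For $\eta$ small and $M$ large, this is nonnegative for all large $L$. On $Q_L\setminus U$ we have $Z\ge cL^\beta\chi\ge cL^\beta u_L$, and off $Q_L$ we have $u_L=0$. Lemma \ref{comp} gives \eqref{apriori}.

\emph{Step 2.} Fix $x_0\in I$, and let $v_L(x,y,z)=L^\beta u_L(Lx_0+x,y,z)$. Define
\[
G(x_0)=c_{d,\al}\int_J\chi\,dz\int_{\R^n}|\xi|^{-n-\beta}\Psi(x_0+x,y)\,d\xi .
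\]
This agrees with \eqref{G}, because
\[
|\xi|^{-n-\beta}=c\int_0^\infty t^{-1-\beta/2}p_t(x)\prod_ip_t(y_i)\,dt .
\]
Let $U_R=(-R,R)\times(0,R)^k\times J$. For $R'\ge N+2\sqrt n\,R$, put $\tilde v_L=v_L1_{\{|\xi|\le R'\}}$. For fixed $R'$ and large $L$, \eqref{apriori} gives $\tilde v_L\le C\rho^2\chi$, with $C$ independent of $R$ and $R'$. In $U_R$,
\[
(A-\mu)\tilde v_L=(\lambda_L-\mu)v_L+\int_{|\xi'|>R'}\nu(\xi-\xi',z-z')\,v_L(\xi',z')\,d\xi'dz' .
\]
The first term tends to $0$ uniformly. Let $\eta>0$ now be arbitrary. By \eqref{apriori}, the part of the integral over $R'<|\xi'|\le\eta L$ is at most $C(R'^{\,2-\beta}+\eta^{p-\beta})$. In the part over $|\xi'|>\eta L$, rescale $\xi'$ by $L$. By Lemma \ref{thin}, this part converges uniformly to the expression for $G(x_0)$ restricted to $|\xi|>\eta$. Consequently, given $R$ and $\eps>0$, we can fix $R'$ so that for all large $L$,
\begin{equation}\label{source}
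|(A-\mu)\tilde v_L-G(x_0)|\le\eps\quad\text{in }U_R .
\end{equation}

\emph{Step 3.} Let $V_R=\int_0^\infty e^{\mu t}P_\cdot\{\tau_{U_R}>t\}\,dt$, so that $(A-\mu)V_R=1$ in $U_R$. Lemmas \ref{comp} and \ref{barrier} give $V_R\le C\psi_2\chi$. As $R\to\infty$, $V_R$ increases to
\[
V(y,z)=\int_0^\infty e^{\mu t}P_{(y,z)}\{\tau_{\Gamma\times J}>t\}\,dt .
\]
This function satisfies $0<V\le C\rho^2\chi$ and $(A-\mu)V=1$ in $\Gamma\times J$, so it is smooth there.

By \eqref{j}, $\cL_z(x^2)\ge-C$. So $Z_0=(M\psi_q+x^2)\chi$ satisfies $(A-\mu)Z_0\ge0$ in $\R\times\Gamma\times J$ if $M$ is large. Recall that $\tilde v_L\le C\rho^2\chi$, that $\tilde v_L=0$ for $y\notin\Gamma$, and that $q>2$. Hence $\tilde v_L\le\eps_RZ_0$ off $U_R$, where $\eps_R$ depends only on $R$ and tends to $0$ as $R\to\infty$. By \eqref{source} and Lemma \ref{comp},
\[
(G(x_0)-\eps)V_R\le\tilde v_L\le(G(x_0)+\eps)V_R+\eps_RZ_0 .
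\]
Evaluate this at $(0,y,z)$. Let $L\to\infty$, then $\eps\to0$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Choose $t_0$ such that $H(t_0,\cdot)$ is not concave on $(-\theta,\theta)$. We have
\[
\partial_tK_t(1,1)=\frac{p_t(0)}{2t}\big[(4/t-1)e^{-2/t}-1\big]<0 .
\]
By \eqref{Hxx} and \eqref{Hode}, $e^{\om^2t/2}H_t(t,1)$ is strictly decreasing. The function $H(t,1)$ tends to $0$ at both ends of $(0,\infty)$, so it has a unique maximum point $t_1$. Choose $b$ with $b^2t_1=t_0$.

As $k\to\infty$, the measures $t^{-1-\beta/2}H(t/b^2,1)^k\,dt$, normalized to have mass one, converge weakly to $\delta_{t_0}$. So positive multiples of $G$ converge pointwise to $H(t_0,\cdot)$. Fix $k$ so large that $G$ is not concave on $(-\theta,\theta)$, and fix $(y,z)\in\Gamma\times J$. By Proposition \ref{edge}, $u_L(\cdot,y,z)$ is not concave on $(-\theta L,\theta L)$ for large $L$.
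\end{proof}

\begin{remark}\label{higher}
It is enough to prove each part of Theorem \ref{thm3} in the smallest dimension listed. Indeed, a product test function gives
\[
\lambda(Q\times LI)\le\lambda(Q)+L^{-\al}\lambda(I).
\]
The energy of a function dominates the integral of the energies of its slices. So some slice $\varphi_{Q\times LI}(\cdot,x_{d+1})$ has Rayleigh quotient at most this number. After normalization, these slices converge to $\varphi_Q$ in $L^2$ as $L\to\infty$. Both $1$--mid--concavity and convexity of the superlevel sets pass to this continuous limit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Take $b=1$. Let $(m,k)$ be $(1,3)$ if $\al>1$, $(2,3)$ if $\al<1$, and $(2,4)$ if $\al=1$. Then $d$ is $5$, $6$ and $7$ respectively, and $\beta<k\le\beta+1$.

The weight $w(t)=ct^{-1-\beta/2}H(t,1)^k$ in \eqref{G} is integrable, so $G$, $1/G$ and $G'$ are bounded on $I$. On the other hand, $\int_0^1w(t)t^{-1/2}dt=\infty$. By \eqref{Hxx} and Fatou's lemma,
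\[
G''(x)=\om\int_0^\infty w(t)K_t(x,1)\,dt-\om^2G(x)\to+\infty\quad\text{as }x\uparrow1 .
\]

Suppose that every $u_L$ has convex superlevel sets. Then so does the limit $G(x)V(y,z)$. Since $V$ is positive and tends to $0$ as $z_1\to1$, there is a point where $V'=\partial V/\partial z_1\ne0$. Fix this point. In the $(x,z_1)$ plane, the Hessian of $GV$ must be nonpositive in the direction $(GV',-G'V)$ tangent to the level curve. This reads
\[
GG''\le G'^2\big(2-VV''/V'^2\big)\qquad\text{for all }x\in I .
\]
So $G''$ is bounded above, a contradiction.
\end{proof}

\section{Failure of concavity in three dimensions}

We now prove Theorem \ref{thm3}(i) for $d=3$. We keep the notation of \S4 with $m=2$ and $k=0$, but translate $Q_L$ to $(0,2L)\times J$. Let $\frac32\le\al<2$ and $\eps=2-\al$. \emph{In this section $c$ and $C$ do not depend on $\al$.}

Jensen's inequality gives $\mu\le(\pi^2/2)^{\al/2}$. By \eqref{sup}, $\chi\le C$ on $J$ and $\chi\ge c$ on $\frac14J$. Define
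\[
\kappa(x,z)=\int_{|x|}^\infty(h-|x|)\,j(h,z)\,dh .
\]
Since $c_{3,\al}\asymp\eps$, the upper bound in \eqref{j} holds with constant $C\eps$. We get
\begin{equation}\label{kappa}
\kappa\le C\eps\min(|x|^{1-\al},|x|^{-1-\al}),\qquad\kappa\ge\int_3^4j\,dh\ge c\eps\ \text{ for }|x|\le2 .
\end{equation}
Moreover $j\ge c\eps|h|^{-1-\al}$ for $z\in\frac18J$ and $|h|\le\frac18$, so that
\begin{equation}\label{gamma}
\gamma:=\int_J\int_\R\kappa\chi\,dx\,dz=\int_J\int_0^\infty h^2j\chi\,dh\,dz\ge c .
\end{equation}

\begin{proposition}\label{three}
Let $\eps$ be small enough and $U=(0,2)\times J$. If $\varphi_{Q_L}$ is concave in $x$ on $(0,2L)$ for all $L$ and $z$, then $E_{(x,z)}\tau_U\le C\chi(z)$ in $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: a limit on $D=(0,\infty)\times J$.} Here let $u_L=\varphi_{Q_L}/\varphi_{Q_L}(1,0)$. Monotonicity and concavity give $u_L\le\max(1,x)$. For large $L$ it follows that $A(u_L1_{\{x\le2\}})\le C$ in $(0,1)\times J$. For $0<x<1$ we have the classical identities $Ax_+^{\al/2}=0$ and $A(x(1-x))_+^{\al/2}=\Gamma(1+\al)$, where $\Gamma$ is Euler's function; see \cite{RS}. Apply Lemma \ref{comp} with the barrier $2x_+^{\al/2}+C(x(1-x))_+^{\al/2}$. It gives $u_L\le Cx^{\al/2}$ for $0<x\le1$.

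Pass to a subsequence along which $u_L/\max(1,x)$ converges weakly$^*$ in $L^\infty$. We have $u_L=e^{\lambda_Lt}T_t^{Q_L}u_L$ and $\lambda_L\to\mu$. The kernels of $T^{Q_L}_t$ increase to that of $T^D_t$, and $E_0|X_t|<\infty$. So $u_L$ converges pointwise to a function $u$ with $u=e^{\mu t}T_t^Du$. This function is continuous on $\R^3$, vanishes off $D$, and solves $Au=\mu u$ in $D$. It is concave and nondecreasing in $x\ge0$, it obeys the bounds just proved, and $u(1,0)=1$.

\emph{Step 2: removing the linear part.} Suppose that $0\le g\in L^1(J)$ and $g\ge e^{\mu t}T_t^Jg$. Integration against $\chi$ shows that equality holds a.e. Hence $g$ is a.e.\ a multiple of $\chi$. By Fatou's lemma this observation applies to $g(z)=\lim_{x\to\infty}u(x,z)/x$, so $g=b_0\chi$ a.e.\ for some $b_0\ge0$.

By concavity and continuity, $v=u-b_0x_+\chi$ is nonnegative and nondecreasing in $x$. By \eqref{product},
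\begin{equation}\label{v}
(A-\mu)v=b_0\kappa\ge0\quad\text{in }D .
\end{equation}
Dynkin's formula on relatively compact subsets of $D$, with Fatou's lemma, gives $v\ge e^{\mu t}T_t^Dv$. Therefore $v_\infty(z)=\lim_{x\to\infty}v(x,z)$ satisfies $v_\infty\ge e^{\mu t}T_t^Jv_\infty$.

\emph{Step 3: an upper bound for $v$.} Let $\psi\in C_c^\infty(0,\infty)$. Taylor's formula gives $\cL_z\psi=-\kappa(\cdot,z)*\psi''$. Test the equation of $u_L$ with $\psi\chi$, use \eqref{product}, and let $L\to\infty$. We get $\int_Du\,\cL_z\psi=0$. This says that the continuous function
\[
S(x)=\int_J\int_\R\kappa(h,z)\,u(x+h,z)\,dh\,dz
\]
is affine on $[0,\infty)$. Its slope is $\lim_{x\to\infty}S(x)/x=b_0\gamma$. By \eqref{kappa} and Step 1,
\[
S(0)\le C\eps\Big(\int_0^1h^{1-\al/2}\,dh+\int_1^\infty h^{-\al}\,dh\Big)\le C\eps .
\]
Since $\kappa$ is even in $h$, the term $b_0x_+\chi$ of $u$ contributes at least $b_0\gamma x$ to $S(x)$. Thus
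\[
\int_J\int_\R\kappa(h,z)\,v(x+h,z)\,dh\,dz\le C\eps\qquad\text{for }x\ge0 .
\]
Let $x\to\infty$. By \eqref{kappa}, $v_\infty$ is integrable, so $v_\infty=a\chi$ a.e.\ by Step 2. By \eqref{gamma}, $a\le C\eps$. As $v$ is continuous and nondecreasing in $x$, we conclude that $v\le C\eps\chi$ everywhere.

\emph{Step 4: a lower bound for $v$.} We now have $1=u(1,0)\le C(b_0+\eps)$. So $b_0\ge c$ if $\eps$ is small. By \eqref{kappa} and \eqref{v}, $Av\ge c\eps$ in $U$. Lemma \ref{comp} gives $c\eps E_{(x,z)}\tau_U\le v\le C\eps\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Suppose that the hypothesis of Proposition \ref{three} holds along a sequence $\al\to2$. Since $\int|\zeta'|^\al|\hat\chi|^2\le(\pi^2/2)^{\al/2}$, the functions $\chi$ are precompact in $L^2(J)$. By Fatou's lemma any limit has Dirichlet integral at most $\pi^2/2$, so it equals $\phi(z_1)\phi(z_2)$.

Let $\Theta$ be a weak$^*$ limit of the uniformly bounded functions $E_{\cdot}\tau_U$. For test functions $\psi$ we have $A\psi\to-\Delta\psi$ uniformly. Hence
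\[
-\Delta\Theta=1\quad\text{and}\quad0\le\Theta\le C\phi(z_1)\phi(z_2)\qquad\text{in }U .
\]
It follows that $2\Theta$ dominates the expected exit time of Brownian motion from $U$. Start Brownian motion at $(1,1-\delta,1-\delta)$. By independence of the coordinates, it stays in $U$ up to a time $t\in[\delta^2,1]$ with probability at least $c\delta^2/t$. Integrating in $t$ gives $c\delta^2\log(1/\delta)\le C\delta^2$, which is false for small $\delta$. This proves the case $d=3$, and Remark \ref{higher} gives the rest.
\end{proof}

\end{document}
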